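\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[SRB measures for monotonic couplings]{Short proofs of the existence of SRB measures for monotonic couplings of chaotic and gradient-like maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tanzi and Young coupled an Anosov diffeomorphism to a north-south map of the circle through monotonically varying rotations. They obtained SRB measures with two negative Lyapunov exponents, both for an open set of maps near a regular coupling and for rare but strong couplings. We give simpler proofs of these two theorems under the same hypotheses. In the first, a single integral identity along the unstable flow yields both the absolute continuity of the measure and the sign of its central exponent. In the second, an integration by parts and Markov's inequality replace the analysis of excursions near the repelling point.
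\end{abstract}

\maketitle

\section{Introduction}

Two well understood dynamical systems, once they interact, can form a system that is much harder to describe. Since the work of Bunimovich and Sinai \cite{BS}, the ergodic theory of coupled maps has dealt mostly with weak interactions between identical units. Tanzi and Young \cite{TY} studied strong interactions between two very different ones, an Anosov diffeomorphism of the two-torus and a circle map with one sink and one source. Their main result is that the coupled system, although in general not uniformly hyperbolic, has an SRB measure when the interaction is suitably monotonic.

The result comes in two forms. For \emph{regular} interactions that contract the circle on average, every diffeomorphism in a $C^2$ neighbourhood of the coupled map has an SRB measure \cite[Theorem 5.1]{TY}. For \emph{rare but strong} interactions there is an SRB measure close to that of the uncoupled system \cite[Theorem 6.1]{TY}. This paper gives short proofs of both statements in full.

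For regular interactions, the known proofs go through the theory of $u$-Gibbs measures. One constructs these measures, identifies their conditional densities, passes to ergodic components, and controls the outcome under perturbation. We use none of this theory. Monotonicity allows the circle coordinate to serve as time along unstable leaves, and we let $P$ be the operator that integrates a function over one unit of this time against the natural weight. The contraction hypothesis then says that $P$ sends the logarithm of the central derivative to a negative function, which is visibly an open condition. Shifting an interval of integration produces an invariant measure $\mu$ with
\[
\int Pf\,d\mu=\int f\,d\mu\qquad\text{for all bounded Borel } f .
\]
The theorem follows by making two choices of $f$.

For rare interactions, we show that the \emph{mean} slope of the iterates of a curve is bounded by a constant that depends only on the Anosov map. These curves are very steep near the source, so only a small part of them can be there.

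Sect.~\ref{s:lit} compares our arguments with the existing ones and records which ideas are borrowed. The other topics of \cite{TY} (weak couplings, failure of Axiom A, and the number of SRB measures) are not revisited.

\section{Setup and outline}

We describe the maps in Sect.~\ref{s:maps} and the couplings in Sect.~\ref{s:coupl}. Hypotheses carry the same labels as in \cite{TY}.

\subsection{The Anosov map and the circle map}\label{s:maps}

Let $\T=\R/\mathbb Z$ and $M=\T^2\times\T$, with coordinates $(x,y,z)$. The base map $A$ is a $C^2$ Anosov diffeomorphism of $\T^2$ with $\|DA|_{E^s_A}\|\le\lambda_A$ and $\|DA^{-1}|_{E^u_A}\|\le\lambda_A$ for some $\lambda_A<1$. Throughout we assume:

\medskip\noindent
(A3) The bundles $E^u_A$, $E^s_A$ are nowhere parallel to the $y$-axis, and $DA$ preserves their orientations.

\medskip\noindent
They are therefore spanned by continuous unit vector fields $\partial_u$, $\partial_s$, with $dx(\partial_u)>0$, which $DA$ multiplies by positive functions $\alpha^u\ge\lambda_A^{-1}$ and $\alpha^s\le\lambda_A$.

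The fiber map $g$ is an orientation preserving $C^2$ diffeomorphism of $\T$ with two fixed points $z_r$ and $z_a$. Every other orbit goes from $z_r$ to $z_a$, and
\[
\lambda_g^{min}:=\min g'=g'(z_a)<1<\lambda_g^{max}:=\max g'=g'(z_r).
\]

\subsection{Couplings and plan of the paper}\label{s:coupl}

Given a $C^2$ map $r:\T\to\T$ of degree one with $r'\ge0$, the coupled system is
\begin{equation}\label{e:F}
F(x,y,z)=\bigl(A(x,y),\,g(z+r(x))\bigr).
\end{equation}
In Sects.~\ref{s:geom} and \ref{s:stat}, $r$ is a diffeomorphism and we study all $C^2$-small perturbations of $F$, which need not be skew products. In Sect.~\ref{s:rare}, which is independent of these two, $r$ vanishes outside a short interval.

\section{Regular Monotonic Interactions: the Unstable Flow}\label{s:geom}

This section defines the operator $P$ and expresses the contraction hypothesis through it.

\subsection{Assumptions and invariant splitting}

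In Sects.~\ref{s:geom} and \ref{s:stat} we assume, besides (A3):

\medskip\noindent
(A1) $\lambda_A<\lambda_g^{min}$ and $\lambda_g^{max}<\lambda_A^{-1}$.

\smallskip\noindent
(A2) $r'>0$.

\begin{lemma}\label{l:split}
There are continuous functions $w_u>0$ and $w_s$ on $M$ such that, in the frame
$\partial_u+w_u\partial_z$, $\partial_z$, $\partial_s+w_s\partial_z$, the derivative $DF$ is diagonal with entries $\alpha^u>\kappa>\alpha^s$, where $\kappa=g'(z+r(x))$.
\end{lemma}

\begin{proof}
For $*=u,s$ we have $DF(\partial_*+w\partial_z)=\alpha^*\partial_*+\kappa\,(w+\partial_*r)\partial_z$. So we must solve
\[
w_u=\Bigl[\frac{\kappa}{\alpha^u}(w_u+\partial_ur)\Bigr]\circ F^{-1},
\qquad
w_s=\frac{\alpha^s}{\kappa}\,w_s\circ F-\partial_sr .
\]
By (A1) both right sides define contractions of $C^0(M)$. The first sends nonnegative functions to positive ones, because $\partial_ur>0$.
\end{proof}

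Thus $F$ is partially hyperbolic, with the splitting $E^u\oplus E^c\oplus E^s$ given by this frame. We quote two classical facts, the persistence of dominated splittings and the strong unstable manifold theorem (\cite{HPS}; see also \cite[Appendix B]{BDV}). There are a neighbourhood $\cN$ of $F$ in $\Diff^2(M)$ and constants $K$ and $\theta<1$ such that:
\begin{itemize}
\item[(i)] the splitting continues to a $DG$-invariant splitting for $G\in\cN$, continuous in $(G,p)$, with $\|DG^{-n}|_{E^u}\|\le K\theta^n$ and $\|DG^{n}|_{E^s}\|\le K\theta^n$ for $n\ge 0$;
\item[(ii)] $E^u$ is uniquely integrable, and for each $G$ its integral curves, the $W^u$-leaves, are $C^2$ with bounded curvature.
\end{itemize}
Below we shrink $\cN$ and enlarge $K$ finitely many times. Dependence on $G$ is omitted from the notation.

\subsection{The flow and its weight}

Since $w_u>0$, the form $dz$ does not vanish on $E^u$ for $G$ near $F$. Let $X$ be the vector field in $E^u$ with $dz(X)=1$, and let $\phi_t$ be its flow, so that
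\[
z(\phi_tp)=z(p)+t .
\]
As $X$ is continuous in $(G,p)$ and has unique trajectories, $\phi_tp$ is continuous in $(G,t,p)$.

Define $j_n$ by $DG^{-n}X=j_n\cdot X\circ G^{-n}$. Then $j_n=\prod_{i<n}j_1\circ G^{-i}$ and $0<j_n\le K\theta^n$. The curve $t\mapsto G^{-n}\phi_tp$ has velocity $j_n(\phi_tp)X$, so
\begin{equation}\label{e:time}
G^{-n}\phi_tp=\phi_\tau G^{-n}p,\qquad \tau=\int_0^tj_n(\phi_sp)\,ds,\qquad |\tau|\le K\theta^n|t| .
\end{equation}
The next lemma is the usual distortion estimate.

\begin{lemma}\label{l:weight}
The limit
\[
\omega_t(p):=\lim_{n\to\infty}\frac{j_n(\phi_tp)}{j_n(p)}
\]
is uniform in $(G,t,p)\in\cN\times[0,1]\times M$. It is positive and continuous on this set.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:split}, $\|DF^m_p\|\le\mathrm{const}\,\|DF_p^m|_{E^u}\|$. So we can fix $m$ such that
$\|DG^m_p\|<\frac12\|DG^m_p|_{E^u}\|^2$ for all $p$ and all $G$ near $F$. Let $k$ be the supremum of the curvature of the $W^u$-leaves of $G$. If $c$ is a leaf parametrized by arclength, the curvature of $G^mc$ is at most
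\[
|(G^mc)''|\,/\,|(G^mc)'|^2\le\|D^2G^m\|_\infty+k/2 .
\]
Every leaf is such an image, so $k\le2\|D^2G^m\|_\infty$. Hence $X$, and with it $\log j_1=\log dz(DG^{-1}X)$, is Lipschitz along the flow, uniformly in $G\in\cN$. By \eqref{e:time}, the $i$th term of
\[
\log\frac{j_n(\phi_tp)}{j_n(p)}=\sum_{i<n}\bigl[\log j_1(G^{-i}\phi_tp)-\log j_1(G^{-i}p)\bigr]
\]
is then uniformly $O(\theta^i)$. Each term is continuous in $(G,t,p)$.
\end{proof}

For a bounded Borel function $f$ on $M$, set
\[
Pf(p):=\int_0^1f(\phi_tp)\,\omega_t(p)\,dt .
\]

\subsection{The contracting center condition}

We recall the last hypothesis of \cite{TY}. On a segment $W$ of a $W^u$-leaf of $F$, let $\mu_W$ be the probability measure whose density $\rho_W$ with respect to arclength satisfies
\[
\frac{\rho_W(q)}{\rho_W(p)}=\lim_{n\to\infty}\frac{\|DF^{-n}_q|_{E^u}\|}{\|DF^{-n}_p|_{E^u}\|}.
\]
The chain rule gives $F_*\mu_W=\mu_{FW}$. A \emph{fundamental domain} is a minimal $W^u$-segment on which $z$ takes every value in $\T$.

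\begin{definition}[\cite{TY}]
The \emph{CC-condition} holds for $F$ if, for some $c_1>0$ and all fundamental domains $V$,
\[
\int_{F^{-1}V}\log\|DF|_{E^c}\|\,d\mu_{F^{-1}V}\le-c_1 .
\]
\end{definition}

For $G\in\cN$ put $\psi(p):=\log\|DG_{G^{-1}p}|_{E^c}\|$.

\begin{lemma}\label{l:cc}
If $F$ satisfies the CC-condition, then $P\psi<0$ on $M$ for every $G$ near $F$.
\end{lemma}

\begin{proof}
The function $P\psi(p)$ is continuous in $(G,p)$ and $M$ is compact, so it suffices to treat $G=F$. For any $p$, the arc $V=\{\phi_tp:0\le t<1\}$ is a fundamental domain, and the CC-condition reads $\int\psi\,d\mu_V\le-c_1$. Now
$\|DF^{-n}|_{E^u}\|=j_n\,|X\circ F^{-n}|/|X|$, and $|X(F^{-n}\phi_tp)|/|X(F^{-n}p)|\to1$ by \eqref{e:time}. So $\rho_V(\phi_tp)$ is proportional to $\omega_t(p)/|X(\phi_tp)|$. Arclength is $|X(\phi_tp)|\,dt$, hence $\mu_V$ is a positive multiple of $\omega_t(p)\,dt$, and $P\psi(p)<0$.
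\end{proof}

\section{Regular Monotonic Interactions: SRB Measures}\label{s:stat}

The theorem on regular interactions is proved in Sect.~\ref{s:main}, and earlier work is discussed in Sect.~\ref{s:lit}.

\subsection{An open set of maps with SRB measures}\label{s:main}

An \emph{SRB measure} is an invariant Borel probability measure that has a positive Lyapunov exponent almost everywhere and absolutely continuous conditional measures on unstable manifolds.

\begin{theorem}[{\cite[Theorem 5.1]{TY}}]\label{t:regular}
Suppose that the map $F$ in \eqref{e:F} satisfies \textup{(A1)--(A3)} and the CC-condition. Then each $G$ in some neighbourhood of $F$ in $\Diff^2(M)$ has an SRB measure with one positive and two negative Lyapunov exponents.
\end{theorem}

\begin{proof}
Fix $G$ close enough to $F$ for Lemmas~\ref{l:weight} and \ref{l:cc} to apply.

\medskip\noindent
{\it 1. An invariant measure fixed by $P$.}
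Take any $p\in M$. Let $\mu_0$ be the image of Lebesgue measure on $[0,1]$ under $\tau\mapsto\phi_\tau p$, let $\mu_n=G^n_*\mu_0$, and let $\mu$ be a limit point of $\frac1n\sum_{i<n}\mu_i$. Then $\mu$ is $G$-invariant. We claim that
\begin{equation}\label{e:key}
\int Pf\,d\mu=\int f\,d\mu\qquad\text{for every bounded Borel function } f .
\end{equation}
Both sides define finite measures, so we may take $f$ continuous. Put $f_n(s)=(fj_n)(\phi_sG^np)$. The change of variable \eqref{e:time} gives $\int f\,d\mu_n=\int_0^{T_n}f_n(s)\,ds$, where $T_n$ does not depend on $f$. Applied to the function $((fj_n)\circ\phi_t)/j_n$, the same formula gives
\[
\int (f\circ\phi_t)\,\frac{j_n\circ\phi_t}{j_n}\,d\mu_n=\int_t^{T_n+t}f_n(s)\,ds .
\]
For $t\in[0,1]$ these two integrals of $f_n$ differ by at most $2\|f_n\|_\infty\le 2K\theta^n\|f\|_\infty$. Integrating over $t$ and using Lemma~\ref{l:weight}, we get $\int(Pf-f)\,d\mu_n\to0$. Since $Pf-f$ is continuous, \eqref{e:key} follows.

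\medskip\noindent
{\it 2. The central exponent is negative.}
Let
\[
\chi=\limsup_{n\to\infty}\frac1n\sum_{i<n}\psi\circ G^{-i},\qquad B=\{\chi\ge0\}.
\]
At $\mu$-a.e.\ point, $\chi$ is the Lyapunov exponent along $E^c$. The set $B$ is $G$-invariant. It is also invariant under the flow, by \eqref{e:time} and the uniform continuity of $\psi$. Hence $P(1_B\psi)=1_BP\psi$. Birkhoff's theorem and \eqref{e:key} with $f=1_B\psi$ give
\[
0\le\int_B\chi\,d\mu=\int_B\psi\,d\mu=\int_BP\psi\,d\mu .
\]
As $P\psi<0$, this forces $\mu(B)=0$. So $\mu$ has one positive and two negative exponents, and its unstable manifolds are the $W^u$-leaves.

\medskip\noindent
{\it 3. Absolute continuity.}
Let $\Sigma=\{z=0\}$. The map $(q,t)\mapsto\phi_tq$ is a Borel isomorphism from $\Sigma\times[0,1)$ to $M$, and it partitions $M$ into the $W^u$-arcs $\{q\}\times[0,1)$. Let $\pi:M\to\Sigma$ be the first coordinate, and let $\eta=\pi_*\mu+(\phi_1\circ\pi)_*\mu$.

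Suppose that a Borel set $E$ is null for $\eta\times dt$. Then for $\mu$-a.e.\ $p$ it has zero length in the two arcs over $\pi p$ and $\phi_1\pi p$. These arcs contain $\{\phi_tp:0\le t\le1\}$, so $P1_E(p)=0$. By \eqref{e:key} with $f=1_E$, we get $\mu(E)=0$. Thus $\mu$ has a density $u(q,t)$ with respect to $\eta\times dt$. By Fubini's theorem, its conditional measure on the arc over $q$ is proportional to $u(q,t)\,dt$. So $\mu$ is an SRB measure.
\end{proof}

\subsection{Relation to earlier work}\label{s:lit}

The proof in \cite{TY} relies on the construction of $u$-Gibbs measures, due to Pesin and Sinai \cite{PS}, and on the formula for their conditional densities. It then transfers these properties to ergodic components and disintegrates over fundamental domains. Finally it matches each fundamental domain of $G$ with a nearby one of $F$ in order to compare the integrals. Alternatively, the first two steps show that $F$ has a mostly contracting center in the sense of Bonatti and Viana \cite{BV} and Dolgopyat \cite{D}. One can then invoke the upper semicontinuity of the set of $u$-Gibbs measures; see \cite[Chapter 11]{BDV}, \cite{A} and, for the $C^1$ topology, \cite{Ya}.

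These theories are far more general than what is done here, but Theorem~\ref{t:regular} does not need them. The only statement we pass to a weak limit is \eqref{e:key} for continuous $f$. No conditional measure has to be followed through a limit or identified, and there is no ergodic decomposition. Fundamental domains of all nearby maps are parametrized by the same interval, so none have to be matched.

Several ingredients are classical. Pushing forward length, and the infinite product $\omega_t$, are as in \cite{PS}. The constancy of backward averages on unstable leaves is Hopf's observation. Identity \eqref{e:key} is an integrated form of quasi-invariance under the unstable flow. For Anosov systems, that description of Gibbs measures is due to Babillot and Ledrappier \cite{BL}, Schapira \cite{S}, and Carrasco and Rodriguez-Hertz \cite{CR}, and averaging over arcs of the unstable flow goes back to Marcus \cite{M}. Our contribution is to take $z$ as time, which turns the CC-condition into $P\psi<0$, and to derive the whole theorem from \eqref{e:key}.

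For rare interactions, Step 1 of Sect.~\ref{s:rareproof} is the slope estimate of \cite{TY}, which we prove again. There it is followed by an estimate of the points that remain away from $z_a$ for $k$ steps after each interaction, summed over all interactions and written for linear $A$. The SRB property is then checked through Tsujii's criterion \cite{T} and the absolute continuity of the stable foliation. We replace the first argument by a bound on the mean slope, an integration by parts in the spirit of Lasota and Yorke \cite{LaY} that covers nonlinear $A$ directly. We replace the second by the fact that entropy does not increase under factors.

Negative fiber exponents for related circle extensions were obtained by Young \cite{Y}, Homburg \cite{H}, Bjerkl\"ov \cite{Bj} and Rajasekar \cite{Ra}.

\section{Rare but Strong Interactions}\label{s:rare}

The map $F$ is still given by \eqref{e:F}, but (A1) and (A2) are dropped, and the splitting of Sect.~\ref{s:geom} is no longer available. We keep (A3). It is implicit in \cite[Sect.~6]{TY}, where it defines $\partial_u$ and keeps slopes nonnegative.

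\subsection{Assumptions and statement}

We assume

\medskip\noindent
(B1) $\lambda_g^{max}>\max\|DA\|$.

\medskip\noindent
Fix an open arc $I^+\ni z_r$ on which $g'\ge\max\|DA\|$. It does not contain $z_a$, and its closure lies in $g(I^+)$. Fix also $0<d<\operatorname{dist}(\partial I^+,\partial g(I^+))$. For each small $\eps>0$, let $r=r_\eps$ satisfy:

\medskip\noindent
(B2) $r'>0$ on an open arc $I_\eps$ of length $\eps$, and $r=0$ off $I_\eps$.

\smallskip\noindent
(B3) $\partial_ur>(2\eps)^{-1}$ wherever $r\notin(-d,d)$.

\medskip\noindent
Let $\mu_A$ be the SRB measure of $A$.

\begin{theorem}[{\cite[Theorem 6.1]{TY}}]\label{t:rare}
Under these assumptions, for every sufficiently small $\eps$ the map $F$ has an SRB measure $\nu_\eps$ with two negative Lyapunov exponents, and $\nu_\eps\to\mu_A\times\delta_{z_a}$ weakly as $\eps\to0$.
\end{theorem}

We use the following classical results.
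\begin{itemize}
\item[(a)] The measure $\mu_A$ is ergodic, and it is the limit of the Ces\`aro averages of the iterates of normalized length on any unstable segment of $A$. The unstable leaves of $A$ are $C^2$ with bounded curvature, so $L:=\sup|\partial_u\log\alpha^u|<\infty$. See \cite{Bo,PS,HPS}.
\item[(b)] For an ergodic measure of a $C^2$ diffeomorphism of a compact manifold, the entropy is at most the sum of the positive exponents \cite{Ru}. If this sum is nonzero, equality holds exactly when the measure is SRB \cite{LS,LY}.
\end{itemize}

\subsection{Proof of Theorem~\ref{t:rare}}\label{s:rareproof}

Take $\gamma_0:[0,1]\to\T^2$ with $\gamma_0'=\partial_u$. The curve $\gamma_n=A^n\gamma_0$ has speed $J_n=\prod_{i<n}\alpha^u(\gamma_i)$; let $x_n$ be its $x$-coordinate. Put $\Gamma=(\gamma_0,\,z_a-r(x_0))$, and let $\zeta_n(s)$ be the value of $z+r(x)$ at $F^n\Gamma(s)$. Then $\zeta_0\equiv z_a$ and
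\begin{equation}\label{e:zeta}
\zeta_{n+1}=g(\zeta_n)+r(x_{n+1}).
\end{equation}
The slopes $\sigma_n=\zeta_n'/J_n$ satisfy $\sigma_0=0$ and
\begin{equation}\label{e:slope}
\sigma_{n+1}=\frac{g'(\zeta_n)}{\alpha^u(\gamma_n)}\,\sigma_n+\partial_ur(\gamma_{n+1}).
\end{equation}
By induction, both terms on the right are nonnegative.

\medskip\noindent
{\it 1. The slope is large near $z_r$.}
We claim that $\sigma_n>(2\eps)^{-1}$ wherever $\zeta_n\in I^+$. This is vacuous for $n=0$. Assume it for $n$, and suppose that $\zeta_{n+1}(s)\in I^+$. If $\zeta_n(s)\in I^+$, the first term in \eqref{e:slope} is at least $\sigma_n(s)>(2\eps)^{-1}$. Otherwise $g(\zeta_n(s))$ lies outside $g(I^+)$, hence at distance greater than $d$ from $I^+$. Then $r(x_{n+1}(s))\notin(-d,d)$ by \eqref{e:zeta}, and the second term exceeds $(2\eps)^{-1}$ by (B3).

\medskip\noindent
{\it 2. The mean slope is bounded.}
First note that
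\[
|(1/J_n)'|\le L\sum_{i<n}J_i/J_n\le D:=L/(1-\lambda_A).
\]
Being monotone of degree one, $g$ and $r$ have lifts to $\R$ within distance $1$ of the identity. Lift each $x_n$ continuously, and read \eqref{e:zeta} in $\R$. Then $b_n:=\zeta_{n+1}-\zeta_n-x_{n+1}$ satisfies $|b_n|\le2$. Integrating the last term by parts, we obtain
\[
\int_0^1\sigma_{n+1}
=\int_0^1\frac{\sigma_n}{\alpha^u(\gamma_n)}+\int_0^1\frac{x_{n+1}'}{J_{n+1}}+\int_0^1\frac{b_n'}{J_{n+1}}
\le\lambda_A\int_0^1\sigma_n+1+(4+2D).
\]
So $\int_0^1\sigma_n\le S:=(5+2D)/(1-\lambda_A)$ for all $n$, and $S$ depends only on $A$.

\medskip\noindent
{\it 3. The measures $\nu_\eps$ and their limit.}
Let $U$ be the open set $\T^2\times g(I^+)$. We have $F^{n+1}\Gamma(s)\in U$ exactly when $\zeta_n(s)\in I^+$. By Steps 1 and 2 and Markov's inequality, these $s$ form a set of measure at most $2S\eps$. Hence any limit point of $\frac1n\sum_{i<n}(F^i\Gamma)_*ds$ is an $F$-invariant measure that gives $U$ mass at most $2S\eps$. It projects to $\mu_A$ by (a), and so does almost every ergodic component, because $\mu_A$ is ergodic. Choose such a component $\nu_\eps$ with
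\[
\nu_\eps(U)\le2S\eps .
\]

The map $F$ equals $A\times g$ off the strip $\{x\in I_\eps\}$. This strip has $\nu_\eps$-measure $\mu_A(I_\eps\times\T)$. That tends to $0$ with $\eps$, since the circles $\{x=\mathrm{const}\}$ are transverse to $E^u_A$ and hence $\mu_A$-null. So every limit point $\nu$ of $\nu_\eps$ as $\eps\to0$ is invariant under $A\times g$. Its $z$-marginal is $g$-invariant, hence carried by $\{z_a,z_r\}$, and $\nu(U)=0$ excludes $z_r$. Therefore $\nu_\eps\to\mu_A\times\delta_{z_a}$.

\medskip\noindent
{\it 4. The SRB property.}
Since $DF$ is block triangular, the exponents of $\nu_\eps$ are the exponents $\chi^s<0<\chi^u$ of $\mu_A$ together with $\int\log g'(z+r(x))\,d\nu_\eps$. By Step 3, and because $r=0$ off the strip, this integral tends to $\log g'(z_a)<0$. So for small $\eps$ two exponents are negative and the third is $\chi^u$. As $(A,\mu_A)$ is a factor of $(F,\nu_\eps)$,
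\[
h_{\nu_\eps}(F)\ge h_{\mu_A}(A)=\chi^u .
\]
By (b), equality holds and $\nu_\eps$ is an SRB measure. \qed

\section{Immediate Extensions}

The proof of Theorem~\ref{t:regular} uses the particular form of the coupling only in Lemma~\ref{l:split}. It applies to any $C^2$ diffeomorphism $(x,y,z)\mapsto(A(x,y),H(x,y,z))$ that satisfies (A3), $\lambda_A<\partial_zH<\lambda_A^{-1}$, $\partial_uH>0$ and the CC-condition. In that lemma one replaces $\kappa$ by $\partial_zH$ and $\kappa\,\partial_*r$ by $\partial_*H$.

In Theorem~\ref{t:rare}, the maps $r_\eps$ may have any fixed degree $k\ge1$. One takes $b_n=\zeta_{n+1}-\zeta_n-kx_{n+1}$ in Step 2, and only the constant $S$ changes.

\begin{thebibliography}{99}

\bibitem{A} M. Andersson, Robust ergodic properties in partially hyperbolic dynamics, \emph{Trans. Amer. Math. Soc.} 362 (2010), 1831--1867.

\bibitem{BL} M. Babillot and F. Ledrappier, Geodesic paths and horocycle flow on abelian covers, in \emph{Lie Groups and Ergodic Theory (Mumbai, 1996)}, Tata Inst. Fund. Res., 1998, 1--32.

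\bibitem{Bj} K. Bjerkl\"ov, A note on circle maps driven by strongly expanding endomorphisms on $\T$, \emph{Dyn. Syst.} 33 (2018), 361--368.

\bibitem{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics Beyond Uniform Hyperbolicity}, Springer, 2005.

\bibitem{BV} C. Bonatti and M. Viana, SRB measures for partially hyperbolic systems whose central direction is mostly contracting, \emph{Israel J. Math.} 115 (2000), 157--193.

\bibitem{Bo} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BS} L. A. Bunimovich and Ya. G. Sinai, Spacetime chaos in coupled map lattices, \emph{Nonlinearity} 1 (1988), 491--516.

\bibitem{CR} P. D. Carrasco and F. Rodriguez-Hertz, Contributions to the ergodic theory of hyperbolic flows: unique ergodicity for quasi-invariant measures and equilibrium states for the time-one map, arXiv:2103.07333.

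\bibitem{D} D. Dolgopyat, On dynamics of mostly contracting diffeomorphisms, \emph{Comm. Math. Phys.} 213 (2000), 181--201.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{H} A. J. Homburg, Circle diffeomorphisms forced by expanding circle maps, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 2011--2024.

\bibitem{LaY} A. Lasota and J. A. Yorke, On the existence of invariant measures for piecewise monotonic transformations, \emph{Trans. Amer. Math. Soc.} 186 (1973), 481--488.

\bibitem{LS} F. Ledrappier and J.-M. Strelcyn, A proof of the estimation from below in Pesin's entropy formula, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 203--219.

\bibitem{LY} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms, Part I, \emph{Ann. of Math.} 122 (1985), 509--539.

\bibitem{M} B. Marcus, Unique ergodicity of the horocycle flow: variable negative curvature case, \emph{Israel J. Math.} 21 (1975), 133--144.

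\bibitem{PS} Ya. B. Pesin and Ya. G. Sinai, Gibbs measures for partially hyperbolic attractors, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 417--438.

\bibitem{Ra} K. Rajasekar, Negative Lyapunov exponent of circle maps forced by expanding circle endomorphisms, arXiv:2508.21645.

\bibitem{Ru} D. Ruelle, An inequality for the entropy of differentiable maps, \emph{Bol. Soc. Brasil. Mat.} 9 (1978), 83--87.

\bibitem{S} B. Schapira, On quasi-invariant transverse measures for the horospherical foliation of a negatively curved manifold, \emph{Ergodic Theory Dynam. Systems} 24 (2004), 227--255.

\bibitem{TY} M. Tanzi and L.-S. Young, Nonuniformly hyperbolic systems arising from coupling of chaotic and gradient-like systems, arXiv:2005.02199 (2020).

\bibitem{T} M. Tsujii, Regular points for ergodic Sinai measures, \emph{Trans. Amer. Math. Soc.} 328 (1991), 747--766.

\bibitem{Ya} J. Yang, Entropy along expanding foliations, arXiv:1601.05504.

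\bibitem{Y} L.-S. Young, Some open sets of nonuniformly hyperbolic cocycles, \emph{Ergodic Theory Dynam. Systems} 13 (1993), 409--415.

\end{thebibliography}

\end{document}
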